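\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Stability of polydisc slicing via an exact deficit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the dimension-free stability theorem of
Glover, Tkocz and Wyczesany for hyperplane sections of the polydisc, with better
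constants in the upper bound. It rests on an exact formula for the deficit in the
Oleszkiewicz--Pe\l czy\'nski inequality. One argument covers both the
two-coordinate maximiser and the asymptotic one, with no Fourier analysis or
Gaussian approximation.
\end{abstract}

\maketitle

\section{Introduction}

How large, and how small, can a central hyperplane section of a given convex body
be? For the cube of unit volume the answer is classical: the volume of a section
is at least $1$, by Hadwiger \cite{Hadw} and Hensley \cite{Hen}, and at most
$\sqrt2$, by Ball \cite{Ba}. Quantitative versions, which force a nearly extremal
hyperplane to lie close to an extremal one, were obtained in \cite{CNT, ENT, MR}.
The survey \cite{NT} describes the wider subject.

This note is about the complex version of the problem. Write $\D$ for the closed
unit disc in $\C$ and $|\cdot|$ for the Euclidean norm. For a unit vector $a$ with
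orthogonal complement $a^\perp$ in $\C^n$, put
\[
A_n(a) = \frac{1}{\pi^{n-1}}\vol_{2n-2}(\D^n \cap a^\perp).
\]
The symmetries of the polydisc $\D^n$ let us take $a$ real, with
$a_1 \geq \dots \geq a_n \geq 0$. Oleszkiewicz and Pe\l czy\'nski \cite{OP} showed
that $1 \leq A_n(a) \leq 2$. The value $1$ is taken at $e_1$. The value $2$ is
taken at $\frac{e_1+e_2}{\sqrt2}$, and it is also approached along the diagonals
$(\frac{1}{\sqrt n}, \dots, \frac{1}{\sqrt n})$ as $n \to \infty$. Glover, Tkocz
and Wyczesany \cite[Theorem 1]{GTW} proved that both bounds are stable, namely
\begin{equation}\label{eq:GTW}
1 + \frac18|a-e_1|^2 \leq A_n(a) \leq
2 - \min\left\{10^{-40}\left|a - \frac{e_1+e_2}{\sqrt2}\right|,\
\frac{1}{76}\sum_{j=1}^n a_j^4\right\}.
\end{equation}
Their theorem has since been applied to sections of complex $\ell_p$ balls
\cite{JK} and to min-entropy power inequalities \cite{BRT}. Its proof divides the
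range of $(a_1,a_2)$ into six regions. It draws on the Bessel integral estimates
of \cite{OP}, a multivariate Berry--Esseen theorem and a complex form of
Busemann's theorem.

Tang and Tkocz \cite{TT, TT2} have recently found proofs of Ball's inequality
which avoid the Fourier transform. In \cite{TT} they also announce a companion
paper on the inequality of \cite{OP} and on stability estimates. That paper was
not available to us; Remark \ref{rem:TT} explains how our starting point relates
to their method.

We prove the following form of \eqref{eq:GTW}, using none of the tools listed
above. The inequality $A_n(a) \leq 2$ is reproved along the way.

\begin{theorem}\label{thm:main}
Let $n \geq 2$ and let $a \in \R^n$ be a unit vector with
$a_1 \geq \dots \geq a_n \geq 0$. Then
\begin{equation}\label{eq:low}
A_n(a) \geq 1 + \frac18|a-e_1|^2
\end{equation}
and
\begin{equation}\label{eq:up}
A_n(a) \leq 2 - \frac{1}{75}\left|a - \frac{e_1+e_2}{\sqrt2}\right|\sum_{j=1}^n a_j^4.
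\end{equation}
In particular,
\begin{equation}\label{eq:up-min}
A_n(a) \leq 2 - \min\left\{\frac{1}{2400}\left|a - \frac{e_1+e_2}{\sqrt2}\right|,\
\frac{1}{75}\sum_{j=1}^n a_j^4\right\},
\end{equation}
so \eqref{eq:GTW} holds.
\end{theorem}

\begin{remark}
The deficit terms in \eqref{eq:up} and \eqref{eq:up-min} agree up to absolute
constants. Their order cannot be improved, either near $\frac{e_1+e_2}{\sqrt2}$ or
along the diagonals; see \cite[Remarks 2 and 3]{GTW}.
\end{remark}

\section{A sketch of the argument}

As in \cite{GTW}, we write $A_n(a) = \E|S|^{-2}$, where $S = \sum_j a_j\xi_j$ and
the $\xi_j$ are independent and uniform on the unit sphere of $\R^4$. Let $W_k$ be
the squared length of this sum with its $k$-th term removed. There are three
steps.

\begin{enumerate}[(a)]
\item Expanding the squares in $\sum_k W_k$ and using Newton's shell theorem gives
\[
2 - A_n(a) = \sum_k \E\left(1 - W_k/a_k^2\right)_+.
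\]
Hence $A_n(a) \leq 2$, and crude upper bounds on the summands give \eqref{eq:low}.

\item For \eqref{eq:up} we need the $k$-th summand to be at least of order
$a_k^4$. We apply the bound from (a) after slightly enlarging $a_k$. If $A_n(a)$
is nearly $2$, then $\E|S|^{-2}$ must drop, and it can only do so if $W_k$ is often
below a level slightly larger than $a_k^2$.

\item The variable $W_k$ cannot concentrate near $a_k^2$, because its density is
expressed through the area of a random triangle and is easily bounded. So $W_k$ is
often below a level slightly \emph{smaller} than $a_k^2$, which is what (b)
requires.
\end{enumerate}

The general idea of obtaining stability by applying the sharp inequality to a
modified vector comes from \cite{DDS, CNT, GTW}. There it is applied to the tail
of $a$, and only near the two-coordinate extremiser.

\section{Ancillary results}

Throughout, $\xi, \xi_1, \xi_2, \dots$ are independent random vectors uniform on
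the unit sphere of $\R^4$. Recall that $\theta = \scal{\xi}{e_1}$ has density
$\frac2\pi\sqrt{1-t^2}$ on $[-1,1]$. We fix $a$ as in Theorem \ref{thm:main} and
let $m$ be the number of its nonzero coordinates. Unless stated otherwise, the
indices $j,k$ run over $1, \dots, m$. We set
\[
S = \sum_j a_j\xi_j, \qquad W_k = |S - a_k\xi_k|^2, \qquad
D = 2 - A_n(a), \qquad \sigma = \sqrt{1 - a_1^2 - a_2^2}.
\]

\subsection{Sections as negative moments}

The two facts in this subsection are known, and are also the starting point of
\cite{GTW}. We include their short proofs. The first is Newton's shell theorem:
\begin{equation}\label{eq:Newton}
\E|y + r\xi|^{-2} = \min\{r^{-2}, |y|^{-2}\}, \qquad y \in \R^4,\ r > 0.
\end{equation}
For $r < |y|$ this is the mean value property of the harmonic function $|x|^{-2}$
on $\R^4\setminus\{0\}$. The case $r > |y|$ follows because the left side equals
$\E(|y|^2+r^2+2r|y|\theta)^{-1}$, which is symmetric in $r$ and $|y|$. For
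$r = |y|$, use $\E(1+\theta)^{-1} = 2$. One consequence is that a sum
$\sum b_j\xi_j$ with $b \neq 0$ is almost surely nonzero.

The second fact is the formula $A_n(a) = \E|S|^{-2}$ from \cite{Brz, CST}. To see
it, project $\R^4 = \C^2$ onto the first complex coordinate. The image of $\xi$ is
uniform on $\D$, so the image of $S$ has density
$w \mapsto \pi^{-n}\vol_{2n-2}(\D^n \cap (wa + a^\perp))$, which is continuous at
$0$. Conditioning on $|S|$ shows that this density also equals
$\pi^{-1}\E\big[|S|^{-2}\1_{\{|S|>|w|\}}\big]$ almost everywhere. Now let
$w \to 0$.

Conditioning on $S - a_k\xi_k$ and using \eqref{eq:Newton}, we get for every $k$
\begin{equation}\label{eq:A}
A_n(a) = \E|S|^{-2} = \E\min\{a_k^{-2}, W_k^{-1}\} \leq a_k^{-2}.
\end{equation}

\subsection{The deficit formula}

\begin{lemma}\label{lm:deficit}
We have
\begin{equation}\label{eq:deficit}
D = \sum_k q_k, \qquad \text{where} \quad q_k = \E\left(1 - W_k/a_k^2\right)_+.
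\end{equation}
Consequently, for every nonzero real vector $b$,
\begin{equation}\label{eq:OP}
\E\Big|\sum_j b_j\xi_j\Big|^{-2} \leq \frac{2}{|b|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Summing $W_k = |S|^2 - 2\scal{S}{a_k\xi_k} + a_k^2$ over $k$ gives
\[
\sum_k W_k = (m-2)|S|^2 + 1.
\]
Divide by $|S|^2$ and take expectations. By \eqref{eq:Newton}, conditionally on
$S - a_k\xi_k$,
\[
\E\big[W_k|S|^{-2}\big] = \E\min\{W_k/a_k^2, 1\} = 1 - q_k.
\]
Thus $m - \sum_k q_k = m - 2 + A_n(a)$, which is \eqref{eq:deficit}. In particular
$\E|S|^{-2} \leq 2$, and \eqref{eq:OP} follows by scaling and symmetry.
\end{proof}

\begin{remark}\label{rem:TT}
Lemma \ref{lm:deficit} is closely related to \cite[Section 5.1]{TT}. There,
adapting an identity from \cite{BMNO}, Tang and Tkocz use the divergence theorem
in $\R^3$ to replace one spherical summand at a time by a vector uniform on a
ball. Carrying this out in $\R^4$ with the test function $\log|x|$, and keeping
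the loss, is another way to arrive at \eqref{eq:deficit}.
\end{remark}

\subsection{Anti-concentration}

For $r_1, r_2, r_3 > 0$, let $\Delta$ be the area of the triangle with these side
lengths, or $0$ if there is no such triangle. The function
\begin{equation}\label{eq:K}
K(r_1,r_2,r_3) = \frac{2\Delta}{(r_1r_2r_3)^2}
\qquad \text{is symmetric, and} \qquad
K(r_1,r_2,r_3) \leq \frac{1}{r_1^2r_2r_3},
\end{equation}
since $2\Delta \leq r_2r_3$. It describes a two-step random walk in $\R^4$, by a
classical computation (see \cite{BSV} for such walks). Indeed,
$|r_1\xi_1+r_2\xi_2|^2$ has the law of $r_1^2+r_2^2+2r_1r_2\theta$. Its density at
$r_3^2$ is therefore $\frac{\sin\gamma}{\pi r_1r_2} = \frac{2\Delta}{\pi r_1^2r_2^2}$,
where $\gamma$ is the angle between the sides $r_1$ and $r_2$. In polar
coordinates, a radial density $f$ on $\R^4$ corresponds to the density
$\pi^2uf(\sqrt u\,e_1)$ of the squared length. Hence
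\begin{equation}\label{eq:two-step}
r_1\xi_1 + r_2\xi_2 \quad \text{has density} \quad y \mapsto \pi^{-3}K(r_1,r_2,|y|).
\end{equation}

\begin{lemma}\label{lm:shell}
Suppose that $a_1^2 \leq \frac34$ and $\sigma > 0$, and let $\e = \sigma/24$. Then
for every $k$,
\[
\p{|W_k - a_k^2| < \e a_k^2} \leq a_k^4.
\]
\end{lemma}

\begin{proof}
Split the indices into their residue classes $I_1, I_2, I_3$ modulo $3$, with
$i \in I_i$, and let $v_i = \sum_{j \in I_i}a_j^2$. As the $a_j$ are nonincreasing,
\[
v_1 \geq v_2 \geq v_3, \qquad 3v_2 \geq 1 - a_1^2 \geq \tfrac14, \qquad
3v_3 \geq \sigma^2.
\]
We have $v_1^2v_2 \geq \frac1{27}$. This is clear if $v_2 \geq \frac13$. Otherwise
$v_1^2v_2 \geq (1-2v_2)^2v_2$, and the log-concave function $(1-2v)^2v$ is at least
$\frac{1}{27}$ at both ends of $[\frac1{12},\frac13]$. Therefore
\begin{equation}\label{eq:v}
v_1\sqrt{v_2v_3} \geq \sigma/9.
\end{equation}

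Write $S - a_k\xi_k = X + Y + Z$, where $X$ and $Y$ are the sums over the two
classes not containing $k$. By \eqref{eq:two-step}, this vector has density
$y \mapsto \pi^{-3}\E K(|X|,|Y|,|y-Z|)$. If $|y|^2 = u$, then $|y-Z|$ has the law of
$|\sqrt u\,\xi_k + Z|$, by rotational invariance. So if we put
$T_i = \sum_{j \in I_i}b_j\xi_j$, with $b_k = \sqrt u$ and $b_j = a_j$ for
$j \neq k$, then \eqref{eq:K} shows that the density of $W_k$ at $u$ is
\[
g(u) = \frac{u}{\pi}\,\E K(|T_1|,|T_2|,|T_3|)
\leq \frac{u}{\pi}\,\E|T_1|^{-2}\,\E|T_2|^{-1}\,\E|T_3|^{-1}.
\]
Let $u \geq \frac{23}{24}a_k^2$. Then $w_i = \sum_{j\in I_i}b_j^2$ equals $v_i$ for
two of the classes and is at least $\frac{23}{24}v_i$ for the third. By
\eqref{eq:OP}, $(\E|T_i|^{-1})^2 \leq \E|T_i|^{-2} \leq 2/w_i$. With \eqref{eq:v},
this gives
\[
g(u) \leq \frac{4u}{\pi w_1\sqrt{w_2w_3}}
\leq \frac{24}{23}\cdot\frac{36u}{\pi\sigma} \leq \frac{12u}{\sigma}.
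\]
Since $\e \leq \frac1{24}$, we may integrate this bound over
$|u - a_k^2| < \e a_k^2$. The result is $24\e a_k^4/\sigma = a_k^4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The lower bound}

Let $k \geq 2$. The sum $S - a_k\xi_k$ contains $a_1\xi_1$, so \eqref{eq:Newton}
and \eqref{eq:OP} give
\[
\E W_k^{-1} \leq \min\left\{\frac{1}{a_1^2}, \frac{2}{1-a_1^2}\right\} \leq 3.
\]
As $(1-t)_+ \leq \frac{1}{4t}$ for $t>0$, we get $q_k \leq \frac34a_k^2$. For
$k = 1$, the inequality $(1-t)_+ \leq \min\{1, 1/t\}$ and \eqref{eq:A} give
$q_1 \leq a_1^2A_n(a)$. By \eqref{eq:deficit},
\[
2 - A_n(a) \leq a_1^2A_n(a) + \tfrac34(1-a_1^2).
\]
Rearranging, we obtain \eqref{eq:low}:
\[
A_n(a) - 1 \geq \frac{1-a_1^2}{4(1+a_1^2)} \geq \frac{1-a_1}{4} = \frac18|a-e_1|^2.
\]

\subsection{Enlarging one weight}

The next lemma handles both maximisers at once.

\begin{lemma}\label{lm:key}
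We have $D \geq \frac{\sigma}{49}\sum_j a_j^4$.
\end{lemma}

\begin{proof}
If $\sigma = 0$, this says that $D \geq 0$. If $a_1^2 > \frac34$, then
$D > \frac23$ by \eqref{eq:A}. We may thus use Lemma \ref{lm:shell}, with
$\e = \sigma/24$.

Fix $k$ and write $x = a_k^2$, $W = W_k$. Apply \eqref{eq:OP} to $a$ with its
$k$-th coordinate replaced by $\sqrt{(1+\e)x}$. In view of \eqref{eq:Newton}, it
reads
\[
\E\min\left\{\frac{1}{(1+\e)x}, \frac1W\right\} \leq \frac{2}{1+\e x}
\leq 2 - \frac{2\e x}{1+\e}.
\]
On the other hand, $\E\min\{\frac1x,\frac1W\} = 2 - D$ by \eqref{eq:A}. The two
minima differ by at most $\frac{\e}{(1+\e)x}$, and they coincide when
$W \geq (1+\e)x$. Subtracting and multiplying by $(1+\e)x$, we find
\[
2\e x^2 - (1+\e)xD \leq \e\,\p{W < (1+\e)x}.
\]
By Markov's inequality and Lemma \ref{lm:shell}, the right side is at most
\[
\e\,\p{1 - W/x \geq \e} + \e\,\p{|W-x| < \e x} \leq q_k + \e x^2.
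\]
Hence
\[
\e a_k^4 \leq q_k + (1+\e)a_k^2D.
\]
Summing over $k$ and using \eqref{eq:deficit} yields
$\e\sum_k a_k^4 \leq (2+\e)D$. Finally,
$\frac{\e}{2+\e} = \frac{\sigma}{48+\sigma} \geq \frac{\sigma}{49}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of \eqref{eq:up} and \eqref{eq:up-min}]
Let $d = \big|a - \frac{e_1+e_2}{\sqrt2}\big|$. Consider the unit vector
$b = b_1e_1 + b_2e_2$, where $b_1 = \max\{a_1, \frac{1}{\sqrt2}\}$ and
$b_2 = \sqrt{1-b_1^2}$. Since $b_1 \geq a_1$ and $b_2 \geq a_2$,
\[
|a-b|^2 = 2 - 2\scal{a}{b} \leq 2\sigma^2.
\]
Since $b_2 \leq \frac{1}{\sqrt2} \leq b_1$ and $b_1 + b_2 \geq 1$,
\[
\left|b - \frac{e_1+e_2}{\sqrt2}\right| \leq b_1 - b_2 \leq b_1^2 - b_2^2
= (2a_1^2-1)_+ \leq (2 - a_1^{-2})_+ \leq D,
\]
where the last step uses \eqref{eq:A} and $D \geq 0$. Thus
$d \leq \sqrt2\sigma + D$. Lemma \ref{lm:key} and $\sum_j a_j^4 \leq 1$ now give
\[
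d\sum_j a_j^4 \leq (49\sqrt2+1)D \leq 75D,
\]
which is \eqref{eq:up}.

If $d \geq 1$, then \eqref{eq:up} gives $D \geq \frac1{75}\sum_j a_j^4$. If $d < 1$,
then the identity $d^2 = 2 - \sqrt2(a_1+a_2)$ shows that
$a_1 + a_2 > \frac{1}{\sqrt2}$. In that case
$\sum_j a_j^4 \geq \frac18(a_1+a_2)^4 > \frac{1}{32}$, and \eqref{eq:up} gives
$D \geq d/2400$. This proves \eqref{eq:up-min}.
\end{proof}

\end{document}
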